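# A short proof that Jacobi polynomials are quasi-greedy in $L_p$ only for $p=2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albiac, Ansorena, Ciaurri and Varona proved that, for $\alpha,\beta>-1/2$, the normalized Jacobi polynomials form a quasi-greedy basis of $L_p$ only when $p=2$. We give a short proof that uses no asymptotics, pointwise bounds or explicit formulas for Jacobi polynomials. Its only test functions are the powers of $1+x$. The proof covers all $\alpha,\beta>-1$. A separate final section extends it to every compactly supported measure that is not singular.

## 1. Introduction

Let $\mu$ be a finite positive measure on $\mathbb R$ with compact infinite support. Let $(p_n)_{n\ge0}$ be its orthonormal polynomials, with $\deg p_n=n$ and positive leading coefficients. Write $\|\cdot\|_s$ for the norm of $L_s(\mu)$. The Jacobi polynomials correspond to

$$d\mu_{\alpha,\beta}=(1-x)^\alpha(1+x)^\beta\,dx\quad\text{on }(-1,1),\qquad \alpha,\beta>-1 .$$

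Fix $1\le p<\infty$. The $L_p$-normalized polynomials and their coefficient functionals are

$$e_n=\frac{p_n}{\|p_n\|_p},\qquad e_n^*(f)=\|p_n\|_p\int f\,p_n\,d\mu .$$

Let $G_mf$ be the sum of the $m$ terms $e_n^*(f)e_n$ with the largest $|e_n^*(f)|$, ties being broken by the index. The system $(e_n)$ is a *quasi-greedy basis* of $L_p(\mu)$ if $\sup_n\|e_n^*\|<\infty$ and $G_mf\to f$ in norm for every $f\in L_p(\mu)$. The first condition is needed for $G_m$ to be defined: without it, some $f$ has unbounded coefficients.

We use this notion in its standard equivalent form. By Wojtaszczyk [11, Theorem 1], a normalized basis of a Banach space with uniformly bounded coefficient functionals is quasi-greedy if and only if its greedy operators are uniformly bounded. Here this means that, for some $C\ge1$,

$$\|G_mf\|_p\le C\|f\|_p\qquad\text{for all } f \text{ and } m. \tag{1}$$

**Theorem 1.** *Let $\alpha,\beta>-1$ and $1\le p<\infty$. The $L_p(\mu_{\alpha,\beta})$-normalized Jacobi polynomials form a quasi-greedy basis of $L_p(\mu_{\alpha,\beta})$ if and only if $p=2$.*

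### Previous work

For $\min\{\alpha,\beta\}>-1/2$, this is the main theorem of Albiac, Ansorena, Ciaurri and Varona [1, Theorem 1.1]. Their proof also starts from (1) and uses Khintchine's inequality. Its core, [1, Proposition 3.8], determines the order of

$$\Big\|\sum_{n=0}^{N-1}(N+2n)^{1/2}P^{(\alpha,\beta)}_{N+2n}\Big\|_p ,$$

where $P_n^{(\alpha,\beta)}$ has the classical normalization. This requires Darboux's formula with a uniform error term, the location of the largest zero, a separate estimate near the endpoints, and an estimate of an oscillatory sum. The proof also needs the asymptotics of $\|p_n\|_p$ and a theorem on rescaling quasi-greedy bases.

Albiac, Ansorena and Berná [2] later computed the growth of several greedy parameters of the Jacobi system, again using [1, Proposition 3.8]. I know of no earlier proof that avoids asymptotic analysis of Jacobi polynomials.

### What is new

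Section 2 proves Theorem 1 without any of the estimates just listed and without the rescaling theorem. Besides (1), Hölder's inequality and $L_p$ duality, it quotes only two textbook facts:

* Khintchine's inequality: $\mathbb E\,|\sum\varepsilon_nz_n|\ge 3^{-1/2}(\sum z_n^2)^{1/2}$ for real $z_n$ and independent uniform signs $\varepsilon_n$.
* The beta function satisfies $B(a,t)\sim\Gamma(a)t^{-a}$ as $t\to\infty$, for fixed $a>0$.

The idea is that (1) would make the $L_2$ and $L_r$ norms, for some $r<2$, comparable up to a factor $\log N$ on *all* polynomials of degree less than $N$. That statement no longer mentions the Jacobi basis. We can therefore refute it with $(1+x)^{N-1}$, without computing a single coefficient.

The same proof covers the parameters $-1<\min\{\alpha,\beta\}\le-1/2$, which [1, Theorem 1.1] excludes. Section 3, which is not needed for Theorem 1, proves the following extension. I have not found it in the literature.

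**Theorem 2.** *The conclusion of Theorem 1 holds for the orthonormal polynomials of every finite, compactly supported measure on $\mathbb R$ whose absolutely continuous part is nonzero.*

The individual tools are known. The logarithmic bound in Lemma 2 is due to Dilworth, Kalton and Kutzarova [3, Lemma 8.2]. Garrigós, Hernández and Oikhberg [5, Theorem 5.1 and §7] note that it can be used to disprove quasi-greediness. We prove it in full, by an integral version of the arguments in [4, 5, 11]. The averaging over signs goes back to Orlicz [9].

## 2. Proof of Theorem 1

For $p=2$ the system is an orthonormal basis, so it is quasi-greedy. Let $p\ne2$. It suffices to disprove (1) for real functions. Constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ depend only on $\mu$ and $p$.

For $\varepsilon=(\varepsilon_0,\dots,\varepsilon_{N-1})\in\{-1,1\}^N$, put

$$M_\varepsilon f=\sum_{n<N}\varepsilon_n\Big(\int f\,p_n\,d\mu\Big)p_n,\qquad U_N=\max_\varepsilon\|M_\varepsilon\|_{L_p\to L_p}.$$

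We show that $U_N$ grows at least like a power of $N$, whereas (1) implies $U_N=O(\log N)$.

**Lemma 1.** *For $\mu=\mu_{\alpha,\beta}$ we have $\inf_n\|p_n\|_1>0$.*

*Proof.* Let $n\ge1$ and write the leading coefficient of $p_n$ as $2^nb$. The Chebyshev polynomial $T_n$, defined by $T_n(\cos\theta)=\cos n\theta$, has leading coefficient $2^{n-1}$. So $p_n-2bT_n$ has degree less than $n$ and is orthogonal to $p_n$. Hence

$$1=2b\int p_nT_n\,d\mu\le 2b\,\|p_n\|_1 .$$

Fix an integer $k\ge\max\{\alpha,\beta\}$. The highest Fourier coefficient of the trigonometric polynomial $p_n(\cos\theta)\sin^{2k+1}\theta$ has modulus $2^{-2k-1}b$. Therefore

$$2^{-2k-1}b\le\frac1\pi\int_0^\pi|p_n(\cos\theta)|\sin^{2k+1}\theta\,d\theta=\frac1\pi\int_{-1}^1|p_n(x)|(1-x^2)^k\,dx\lesssim\|p_n\|_1 .$$

Together, the two inequalities give $1\lesssim\|p_n\|_1^2$. ∎

**Lemma 2.** *For any $\mu$, if (1) holds, then $U_N\le 1+4C^2\log(CN)$.*

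*Proof.* First let $u$ be a finite sum of terms $\pm e_n$ with distinct indices. If $v$ is a subsum with $m$ terms, then $G_m(u+\delta v)=(1+\delta)v$ for $\delta>0$. Letting $\delta\to0$ in (1) gives $\|v\|_p\le C\|u\|_p$. Now $M_\varepsilon u$ is a difference of two subsums of $u$ and has at most $N$ terms, so

$$\|M_\varepsilon u\|_p\le\min\{N,\ 2C\|u\|_p\}. \tag{2}$$

Next let $f=\sum a_ne_n$ be a polynomial with $\|f\|_p=1$. For $t>0$ put

$$f_t=\sum_{|a_n|>t}a_ne_n,\qquad u_t=\sum_{|a_n|>t}\operatorname{sgn}(a_n)\,e_n .$$

By (1), $\|f_t\|_p\le C$ and $\max_n|a_n|=\|G_1f\|_p\le C$. Comparing the coefficients of each $e_n$ shows that

$$u_t=\int_t^\infty(f_t-f_s)\,\frac{ds}{s^2},\qquad f=\int_0^Cu_t\,dt .$$

The first identity gives $\|u_t\|_p\le 2C/t$. The second, together with (2), gives

$$\|M_\varepsilon f\|_p\le\int_0^{1/N}N\,dt+\int_{1/N}^C\frac{4C^2}{t}\,dt=1+4C^2\log(CN).$$

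Polynomials are dense in $L_p(\mu)$, so the lemma follows. ∎

**End of the proof.** Let $r=p$ if $p<2$, and $r=p/(p-1)$ if $p>2$. Then $1\le r<2$. Each $M_\varepsilon$ is symmetric, so by duality it has the same norm on $L_r$ as on $L_p$.

Let $f=\sum_{n<N}c_np_n$ be any polynomial of degree less than $N$. Averaging over the signs gives

$$U_N\|f\|_r\ \gtrsim\ \mathbb E\,\|M_\varepsilon f\|_1\ \gtrsim\ \int\Big(\sum_{n<N}c_n^2p_n^2\Big)^{1/2}d\mu\ \ge\ \Big(\sum_{n<N}c_n^2\|p_n\|_1^2\Big)^{1/2}\ \gtrsim\ \|f\|_2. \tag{3}$$

The four steps are, in order, Hölder's inequality, Khintchine's inequality at each point, the triangle inequality for the integral of the $\mathbb R^N$-valued function $(|c_np_n|)_{n<N}$, and Lemma 1.

Take $f(x)=\big(\frac{1+x}2\big)^{N-1}$. For $s\in\{r,2\}$,

$$\|f\|_s^s=2^{\alpha+\beta+1}B\big(\alpha+1,\ s(N-1)+\beta+1\big)\approx N^{-\alpha-1}.$$

Thus (3) yields

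$$U_N\gtrsim N^{(\alpha+1)(1/r-1/2)}.$$

The exponent is positive, so by Lemma 2, (1) cannot hold. ∎

## 3. General measures: proof of Theorem 2

After an affine change of variable and a rescaling of $\mu$, we may assume that $\mu$ is a probability measure on $[-1,1]$. Let $w$ be the density of its absolutely continuous part, and let $|E|$ denote the Lebesgue measure of a set $E$.

Section 2 used the Jacobi weight only in Lemma 1 and in the norms of the test polynomial. We replace these two steps.

### The lower bound for $\|p_n\|_1$

Bounds of this kind for general measures go back to Máté, Nevai and Totik [8] and Shi [10], and I claim no novelty for this step. The idea of using the following identity comes from work on Lagrange interpolation; see Lubinsky [7].

*Boole's identity* (see [6]). If $y_1,\dots,y_n$ are distinct real numbers, $d_j\ge0$ and $\lambda>0$, then

$$\Big|\Big\{x\in\mathbb R:\Big|\sum_j\frac{d_j}{x-y_j}\Big|>\lambda\Big\}\Big|=\frac2\lambda\sum_jd_j .$$

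Let $n\ge1$. The zeros $y_1,\dots,y_n$ of $p_n$ are real and simple, so

$$\frac1{p_n(x)}=\sum_j\frac{b_j}{x-y_j},\qquad b_j=\frac1{p_n'(y_j)}. \tag{4}$$

Put $S=\sum_j|b_j|$ and $L(x)=p_n(x)\sum_j|b_j|/(x-y_j)$. Then $L$ is a polynomial of degree $n-1$ with $L(y_j)=\pm1$. Hence $L^2-1=p_nQ$ with $\deg Q<n$, and orthogonality gives $\|L\|_2=1$. Also $xL-Sp_n$ has degree less than $n$, so

$$S=\int xL\,p_n\,d\mu\le\|L\|_2\|p_n\|_2=1 .$$

Split the sum in (4) into two parts according to the sign of $b_j$. Where $0<|p_n|<\delta$, one of the parts exceeds $1/(2\delta)$ in modulus. Boole's identity therefore gives

$$|\{x:|p_n(x)|<\delta\}|\le4S\delta\le4\delta .$$

Choose $\eta>0$ such that $E=\{w\ge\eta\}$ has $|E|>0$, and take $\delta=|E|/8$. Then $|p_n|\ge\delta$ on at least half of $E$. Hence $\|p_n\|_1\ge\eta|E|^2/16$ for all $n\ge1$, and (3) holds for $\mu$.

### The test polynomial

By Lebesgue's differentiation theorem, there is $x_0\in(-1,1)$ at which $\mu([x_0-h,x_0+h])/h$ has a finite positive limit as $h\to0^+$. This ratio is then bounded above for all $h>0$, and bounded away from zero for $0<h\le1$. For $m\ge1$ put

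$$f(x)=\Big(1-\frac{(x-x_0)^2}{4}\Big)^m .$$

Bernoulli's inequality gives $f\ge3/4$ for $|x-x_0|\le m^{-1/2}$, so $\|f\|_2^2\gtrsim m^{-1/2}$. On $[-1,1]$ we have $0\le f\le e^{-m(x-x_0)^2/4}$, so

$$\|f\|_r^r\le\sum_{j\ge0}e^{-j^2/4}\,\mu\big(\{|x-x_0|\le(j+1)m^{-1/2}\}\big)\lesssim m^{-1/2}.$$

For $p\ne2$, (3) now gives $U_{2m+1}\gtrsim m^{(1/r-1/2)/2}$, and Lemma 2 rules out (1). For $p=2$ the system is again an orthonormal basis. ∎
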